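# Localization by particle-hole symmetry breaking: sharp localization length and the sum of all loops

Claude

*Autonomous unpublished manuscript*

## Abstract

A disordered lattice system with broken particle-hole symmetry is studied through the Grassmann integral of its invariant measure. In the nonlinear sigma model approximation, the localization length was previously estimated to be at most of order $\sqrt{D/|\mu|}$, where $D$ is the diffusion coefficient and $\mu$ the symmetry-breaking parameter. We prove that in every dimension this approximation has the localization length $\sqrt{2D/|b\mu|}\,[1+O(|\mu|^{1/6})]$, provided that an explicit one-loop coefficient $b$ is non-zero. We then sum all loops for a large number of orbitals. The complete expansion converges uniformly in the volume and has an exact diffusion pole, also for $\mu\neq0$. In this regime localization is therefore a consequence of truncating the expansion.

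## I. Introduction

Particle-hole (PH) symmetry can protect a disordered system from Anderson localization, the classic example being the random hopping chain at the band center [2]. Ziegler described the long-distance behavior of PH-symmetric systems by an invariant measure (IM), a Grassmann functional integral that can be expanded in lattice loops [3]. At the symmetric point the smallest loops give diffusion, and the first perturbative corrections were found to cancel [4]. A chemical potential $\mu$ breaks the symmetry and generates a quartic term, which can be read as a gas of dimers with imaginary weights [5].

Ref. [1] studied these dimers in the nonlinear sigma model, which keeps only the smallest loops, and estimated the localization length as $\xi\lesssim\sqrt{D/|\mu|}$. The estimate was made at a fixed value of a decoupling field, without control of the average over that field, and no lower bound was given. Whether localization survives the inclusion of all loops was left open.

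In the following we prove three results, each in any dimension $d\ge1$.

1. In the nonlinear sigma model we determine the asymptotic localization length, including its prefactor (Theorem 1).
2. For many orbitals we determine it at every order of truncation, subject to an explicit non-degeneracy condition (Theorem 2).
3. For many orbitals the complete IM is diffusive, whether or not the PH symmetry is broken (Theorem 3).

The closest rigorous work known to us is the renormalization group analysis of a related quartic Grassmann model, with real couplings and $d\ge3$, by Bauerschmidt, Crawford and Helmuth [6]. We use the fermionic tree bound [7,8] and a variant of Spencer's method of attaching complex parameters to lines [9]. The sum of all loops is controlled by the Asano contraction [10] and a polymer estimate of Gruber–Kunz type [11]. Asano contractions were recently applied to other fermionic problems in Ref. [12].

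## II. Model: Invariant measure

Let $H$ be the disorder-averaged Hamiltonian on the torus $\Lambda=(\mathbb Z/M\mathbb Z)^d$. It is Hermitian and translation invariant, with $N\times N$ blocks $H_{xy}$ and finite range $R_0<M/2$. PH symmetry means $UH^TU^\dagger=-H$ for a unitary $U$ acting on the orbital index. We assume $\|H\|\le E$, $|\mu|\le E$, and that there is hopping in every lattice direction, $\|H_{0e_j}\|_{HS}^2\ge v_0^2N$.

For a scattering rate $\eta>0$ and $0\le\epsilon\le1$, the IM and its correlator are

$$
h=\frac{H+\mu+i\epsilon-i\eta}{H+\mu+i\epsilon+i\eta},\qquad
J=\det(1+\varphi\varphi'-h\varphi h^\dagger\varphi'),\qquad
K_{xy}=\frac1{\mathcal N}\int J\,\varphi_x\varphi'_y ,
\tag{1}
$$

with $\mathcal N=\int J$. These are the expressions of Ref. [1], with $h$ as in its Appendix. There is one pair of Grassmann variables $\varphi_x,\varphi'_x$ per site. The unitary matrix $h|_{\epsilon=0}$ is called $u$.

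We write Tr for the full trace, tr for the orbital trace, a hat for the Fourier transform and $\int_k$ for the normalized Brillouin zone integral. Constants $c$, $C$ and those implied by $\lesssim$ depend only on $d,R_0,E,v_0,\eta$, unless stated otherwise.

Since $\varphi'\varphi\varphi'=0$, we have $J=\det(1-h\varphi h^\dagger\varphi')\det(1+\varphi\varphi')$. This gives the loop expansion

$$
\log J=Q_L+\sum_{l\ge2}T_l,\qquad T_l=-\frac1l\,{\rm Tr}(h\varphi h^\dagger\varphi')^l ,
\tag{2}
$$

where $Q_L=\sum_{x,y} L_{yx}\varphi_x\varphi'_y$ and $L_{xy}=N\delta_{xy}-\|h_{xy}\|_{HS}^2$. The Gaussian weight $e^{Q_L}$ has covariance $L^{-1}$. This is a diffusion propagator, because (App. A)

$$
{\rm Re}\,\hat L(k)\gtrsim N(\epsilon+|k|^2),\qquad
\hat L(k)=\Gamma\epsilon+k\cdot Dk+N\,O(|k|^3+\epsilon|k|+\epsilon^2).
\tag{3}
$$

The expansion refers to the infinite lattice. The number $\Gamma$ and the real matrix $D$ are positive and of order $N$.

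We need two representations of the loops. First, nilpotency implies

$$
\prod_{i=1}^l\varphi_{x_i}\varphi'_{y_i}
=\varphi_{x_1}\varphi'_{y_1}\prod_{i=2}^l(\varphi_{x_i}-\varphi_{x_{i-1}})(\varphi'_{y_i}-\varphi'_{y_{i-1}}).
\tag{4}
$$

We expand each difference along a shortest path into gradients $\nabla_j\varphi_x=\varphi_{x+e_j}-\varphi_x$. Any part of a loop sum then has only two undifferentiated legs per monomial.

Second, a *complete* loop sum at $\epsilon=0$ has no undifferentiated legs at all. Let $u_s$ be $u$ with $H$ replaced by $sH$, and let $F_s=2\eta H[(sH+\mu)^2+\eta^2]^{-1}$. We show in App. A that

$$
T_l=-i\int_0^1{\rm Tr}(F_s\Omega_s^l)\,ds,\qquad
(\Omega_s)_{xy}=\sum_r(u_s)_{xr}(u_s^\dagger)_{ry}(\varphi_r-\varphi_x)(\varphi'_y-\varphi'_x).
\tag{5}
$$

This is a local form of the constant zero mode noted in Refs. [1,4].

Consider a translation-invariant polynomial $V$ whose monomials consist of pairs of legs at positions $(x_i,y_i)$. Let $|V|$ be the sum per site of its absolute coefficients, weighted by $\exp[a({\rm diam}+\sum_i|x_i-y_i|)]$. Here diam is the diameter of the monomial and $a>0$ is a small constant. Then

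$$
|T_l(u)|\le NC^l,\qquad |T_l(h)-T_l(u)|\le\epsilon NC^l .
\tag{6}
$$

The first bound holds for the form (5), and also for any part of the loop sum in the form (4). The second holds for the form (4).

## III. Loop expansion

Let $J^{(n)}$ be obtained at $\epsilon=0$ by keeping in (2) only the terms with at most $n$ off-diagonal blocks of $u$ or $u^\dagger$. Two consecutive diagonal blocks repeat a Grassmann variable. Thus a non-zero term of $T_l$, $l\ge2$, has between $l$ and $2l$ off-diagonal blocks.

After the limit $M\to\infty$ we define the localization length by

$$
\frac1\xi=-\limsup_{|x|\to\infty}\frac{\log|K_{0x}|}{|x|_*},\qquad
|x|_*^2=\bar D\;x\cdot D^{-1}x,\qquad \bar D=(\det D)^{1/d}.
\tag{7}
$$

For isotropic diffusion $|x|_*$ is the Euclidean distance and $\bar D$ is the diffusion coefficient. In Theorems 1 and 2, constants may also depend on $n$ and on the Hamiltonian that is held fixed.

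### A. Nonlinear sigma model

The nonlinear sigma model is the case $n=2$. Write $u=[u]_d+W$, where $[u]_d$ is the spatially diagonal part, and let $X=W[u]_d^\dagger$. Then

$$
\log J^{(2)}=Q_L+\frac12\sum_{x,y}\beta_{xy}\varphi_x\varphi'_x\varphi_y\varphi'_y,\qquad
\beta_{xy}=-2i\,{\rm Im}\,{\rm tr}(X_{xy}X_{yx}).
\tag{8}
$$

The factor $1/2$ comes from the logarithm. It is absent in Ref. [1], which only rescales $\beta$.

PH symmetry gives $Uu(\mu)^*U^\dagger=u(-\mu)$, so $L$ is even and $\beta$ is odd in $\mu$. Moreover, $\hat\beta$ is imaginary and even in $k$, and $\hat L(-k)=\hat L(k)^*$. Therefore

$$
m^2:=\int_k\frac{\hat\beta(0)-\hat\beta(k)}{\hat L(k)}=ib\mu+O(\mu^3)
\tag{9}
$$

with a real coefficient $b$. The integral is finite in every dimension.

**Theorem 1.** *Suppose $b\ne0$ and let $|\mu|>0$ be sufficiently small. Then the normalization of $J^{(2)}$ is non-zero for all large $M$, and its correlator has a limit for $M\to\infty$. Uniformly in real $k$,*

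$$
\hat K(k)=\frac{1+O(|\mu|^{1/6})}{\hat L(k)+ib\mu},\qquad\text{and}\qquad
\xi=\sqrt{\frac{2\bar D}{|b\mu|}}\,\big[1+O(|\mu|^{1/6})\big].
\tag{10}
$$

The proof is given in Sect. III B. As an example we consider lattice Dirac fermions, $\hat H=v(\sigma_1\sin k_1+\sigma_2\sin k_2)$. The matrix $H^2$ is an orbital scalar, with entries $v^2$ on the diagonal and $-v^2/4$ at distance $\pm2e_j$. Expanding $u=1-2i\eta(H+\omega)^{-1}$ with $\omega=\mu+i\eta$ gives

$$
X_{0e_j}=\frac{2i\eta H_{0e_j}}{|\omega|^2}\Big[1+\frac{5v^2}{4\omega^2}+\frac{v^2}{\omega^{*2}}-\frac{v^2}{|\omega|^2}+O(v^4)\Big],\qquad
X_{0,2e_j}=\frac{i\eta v^2}{2\omega|\omega|^2}+O(v^4).
$$

Blocks at displacements other than $\pm e_j$ and $\pm2e_j$ are $O(v^3)$. To leading order in $\mu$ and $v/\eta$,

$$
\beta_{0e_j}=2\beta_{0,2e_j}=-\frac{4i\mu v^4}{\eta^5},\qquad
\hat L=D\,(4-2\cos k_1-2\cos k_2),\qquad D=\frac{2v^2}{\eta^2}.
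$$

The square-lattice integrals $D\int_k(1-\cos k\cdot x)/\hat L$ equal $1/4$ for $x=e_j$ and $1-2/\pi$ for $x=2e_j$. Thus, as $\mu\to0$ and up to relative corrections $O(v^2/\eta^2)$,

$$
b=-\Big(6-\frac8\pi\Big)\frac{v^2}{\eta^3},\qquad
\xi\simeq\sqrt{\frac{2\pi}{3\pi-4}\,\frac{\eta}{|\mu|}}\ .
\tag{11}
$$

Since $b$ is real analytic in $\eta>0$, Theorem 1 applies to this model at every scattering rate except possibly isolated values.

### B. Calculation of the localization length

We prove a more general statement, which also covers longer loops. Let $A$ be an exponentially decaying kernel with ${\rm Re}\,\hat A\gtrsim|k|^2$ and $\hat A=k\cdot Dk+O(|k|^3)$, where $D$ is real. Let $V=V_g+V_b$ consist of monomials with between $2$ and $n$ pairs of legs. The part $V_g$ contains only gradients, and $V_b$ has the form (4).

The *first-order mass* $m^2$ of $V_b$ is obtained by deleting the two undifferentiated legs of each monomial. One then takes the expectation per site of the remaining gradients with covariance $A^{-1}$. For the dimers (8) this gives (9). We denote the principal square root by $m$.

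**Proposition.** *Suppose that $\delta>0$ is sufficiently small and*

$$
|V_g|\lesssim\delta^2,\qquad |V_b|\lesssim|m|^2,\qquad {\rm Re}\,m\gtrsim|m|,\qquad \delta^{5n}\lesssim|m|\lesssim\delta^5 .
$$

*Put $\lambda=|\log\delta|$. Then $e^{Q_A+V}$ has a non-zero normalization for large $M$, its correlator converges for $M\to\infty$, and*

$$
\hat K=\frac{1+O(\lambda\delta^2)}{\hat A+m^2},\qquad
\xi=\frac{\sqrt{\bar D}}{{\rm Re}\,m}\,[1+O(\lambda\delta^2)].
$$

Theorem 1 follows with $A=L$, $V_g=0$ and $\delta=|\mu|^{1/10}$. Indeed, $|V_b|\lesssim|\mu|$ because $\beta$ is smooth and odd in $\mu$, and ${\rm Re}\,m=\sqrt{|b\mu|/2}\,[1+O(\mu^2)]$.

*Proof.* Let $\rho(x)=\sqrt{x\cdot D^{-1}x}$, $|\theta|_D=\sqrt{\theta\cdot D\theta}$ and $z_0=\frac12{\rm Re}\,m$. On the torus, $\rho$ denotes the induced distance, and diameters are measured with $\rho$. We take $M$ large at fixed $\delta$. The torus kernels of the IM differ from the periodized kernels of $\mathbb Z^d$ by $O(e^{-cM})$. This difference is added to $V$ and does not affect the estimates.

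**Step 1: two scales.** We treat $\psi^0=\varphi$ and $\psi^j=\nabla_j\varphi$ as $d+1$ species of fields. Let $\mathcal G$ and $\mathcal G_1$ be their covariances when $\varphi$ has covariance $(A+m^2)^{-1}$ and $(A+\delta^8)^{-1}$, respectively. Put $\mathcal G_2=\mathcal G-\mathcal G_1$.

We assign to undifferentiated legs and gradient legs the weights

$$
w_1=(\delta/|m|,\ 1)\qquad\text{or}\qquad w_2=(\delta/|m|,\ \delta).
$$

The norm $\|V\|_w$ is the sum per site of the absolute coefficients, each multiplied by the weights of its legs. A covariance is normalized by dividing it by the weights of its two legs. Including an extra factor $e^{z_0\rho(x-y)}$, the normalized covariances obey (App. B)

$$
\begin{aligned}
&\mathcal G_1\text{ with weights }w_1: && \|\mathcal G_1\|_{\ell^2}\lesssim1, && \|\mathcal G_1\|_{\ell^1}\lesssim\lambda,\\
&\mathcal G_2\text{ with weights }w_2: && \|\mathcal G_2\|_{\ell^2}\lesssim1, && \|\mathcal G_2\|_{\ell^1}\lesssim\lambda/\delta^2 .
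\end{aligned}
\tag{12}
$$

Since $\delta w_1\le w_2\le w_1$, the total covariance $\mathcal G$ is $O(1)$ for $w_1$ and has $\ell^1$ norm $O(\lambda/\delta^2)$ for $w_2$. Its entries with an undifferentiated leg are $O(1)$ for $w_2$ as well (App. B).

**Step 2: extraction of the mass.** Relative to the Gaussian weight $e^{Q_{A+m^2}}$, the interaction is $V-m^2\sum_x\varphi_x\varphi'_x$. Up to a constant it equals the Wick-ordered polynomial ${:}\tilde V{:}$, where $\tilde V$ is obtained by summing over all self-contractions with $\mathcal G$. We claim that

$$
\|\tilde V\|_{w_1}\lesssim\delta^2,\qquad \|\tilde V\|_{w_2}\lesssim\delta^4,
\tag{13}
$$

even with an additional factor $e^{3z_0\,{\rm diam}}$. That factor is absorbed by the exponential weight in $|V|$.

For $w_1$ the interaction has norm $O(\delta^2)$ and every contraction costs $O(1)$.

For $w_2$ the terms with $l$ pairs have norm $O(\delta^{2l+2})$ in $V_g$ and $O(\delta^{2l})$ in $V_b$. A contraction of two gradients costs $O(\delta^{-2})$, and any other contraction costs $O(1)$. Hence all non-constant terms are $O(\delta^4)$, except for the terms of $V_b$ in which all gradients are contracted with each other.

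These exceptional terms are multiples of $\varphi_x\varphi'_y$. We write $\varphi'_y$ as $\varphi'_x$ plus gradients. We also replace $(A+m^2)^{-1}$ by $A^{-1}$ in the contractions, each of which changes by at most $C\int_k|m|^2/(|k|^2+|m|^2)\lesssim|m|$. By the definition of $m^2$, the main term cancels $-m^2\sum_x\varphi_x\varphi'_x$. The two remainders have norm $O(|m|\delta^2)$ for $w_2$ and $O(|m|\delta)$ for $w_1$. This proves (13).

**Step 3: integration.** We introduce complex parameters with $|t|\le2$ and $0\le{\rm Re}\,z\le z_0$. Every covariance is multiplied by $e^{z\rho(x-y)}$ and every monomial of $\tilde V$ by $te^{3z\,{\rm diam}}$. Wick ordering is done with the modified $\mathcal G$. The original model is $t=1$, $z=0$, and (12), (13) hold throughout the parameter range.

We apply the tree estimate (B3) twice, with suitable constant multiples of $w_1$ and $w_2$. These multiples change only the constants in (13), since $\tilde V$ has bounded degree.

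Integration over $\mathcal G_1$ has the small parameter $\lambda\delta^2$. Its first-order term is the modified $\tilde V$, Wick ordered with $\mathcal G_2$, and has $w_2$ norm $O(\delta^4)$. The remainder is $O(\lambda\delta^4)$ for $w_1$ and hence for $w_2$.

Integration over $\mathcal G_2$ then has the small parameter $(\lambda/\delta^2)\lambda\delta^4=\lambda^2\delta^2$. Consequently the normalization is non-zero, and the effective action $\mathcal W$ is analytic in $t$ with $\|\mathcal W\|_{w_2}\lesssim\lambda\delta^4$.

The quadratic part of $\mathcal W$ is a sum of chains of one-particle irreducible graphs, $\mathcal W^{(2)}=\Sigma(1+\mathcal G\Sigma)^{-1}$. Since $\lambda^2\delta^2\ll1$, a Neumann series solves this for the self-energy $\Sigma$ and gives $\|\Sigma\|_{w_2}\lesssim\lambda\delta^4$. By Cauchy's estimate its Taylor coefficients in $t$ obey

$$
\|\Sigma_j(z)\|_{w_2}\lesssim2^{-j}\lambda\delta^4 .
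\tag{14}
$$

**Step 4: decay of the self-energy.** On the torus, $\Sigma_j(x;z)$ is a finite sum over irreducible graphs and their positions, with external legs at $0$ and $x$. Each term depends on $z$ only through a factor $e^{zS}$, where

$$
S=\sum_{\rm lines}\rho+3\sum_{\rm vertices}{\rm diam}.
$$

All vertices are even. Any cut separating the two external legs therefore contains an odd number of lines, and by irreducibility at least three. Menger's theorem gives three line-disjoint paths between the external vertices, each visiting a vertex at most once. Hence $S\ge3\rho(x)$. This also holds if both legs belong to the same vertex.

For fixed species $\alpha,\alpha'$ and arbitrary phases $s_x$, consider

$$
g(z)=\sum_xs_x\,e^{3(z_0-z)\rho(x)}\,\Sigma_j^{\alpha\alpha'}(x;z).
$$

This is a finite sum of exponentials $e^{z(S-3\rho(x))}$ with $S-3\rho(x)\ge0$, so it is bounded for ${\rm Re}\,z\le z_0$. By the Phragmén–Lindelöf principle, $|g(0)|$ is at most the supremum of $|g|$ on the line ${\rm Re}\,z=z_0$. There (14) applies. Choosing the phases and summing over $j$ gives, for the original model,

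$$
\sum_xe^{3z_0\rho(x)}\,|\Sigma^{\alpha\alpha'}(x)|\,w_2^\alpha w_2^{\alpha'}\lesssim\lambda\delta^4 .
\tag{15}
$$

Each $\Sigma_j$ consists of finitely many absolutely convergent graphs and has a limit for $M\to\infty$. The uniform bounds extend this convergence to $\Sigma$.

**Step 5: the pole.** Attaching the gradients to $\Sigma$ gives $\hat K^{-1}=\hat A+m^2+\sigma$. By (15), $\sigma(k+i\theta)$ is analytic for $|\theta|_D<\frac32{\rm Re}\,m$, and there

$$
|\sigma(k+i\theta)|\lesssim\lambda\delta^2(|k|^2+|m|^2).
\tag{16}
$$

Together with (B1), this proves the formula for $\hat K$ and the convergence of $K$. It also shows that $\hat K$ is analytic for $|\theta|_D\le(1-C\lambda\delta^2){\rm Re}\,m$. Shifting the contour gives the upper bound on $\xi$.

For the lower bound, take a real vector $e$ with $|e|_D=1$ and put $k=\zeta e$ with complex $\zeta$. On the circle $|\zeta-im|=C\lambda\delta^2|m|$, with $C$ large,

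$$
|\hat A+m^2+\sigma-(\zeta^2+m^2)|<|\zeta^2+m^2|.
$$

By Rouché's theorem, $\hat K$ has a pole inside this circle. A decay of $K_{0x}$ faster than $\exp[-(1+C'\lambda\delta^2){\rm Re}\,m\,\rho(x)]$ would make $\hat K$ analytic there. This gives the lower bound, since $|x|_*=\sqrt{\bar D}\,\rho(x)$. ∎

### C. Higher order terms of the loop expansion

We first raise the order of truncation. Let $H=H_1\otimes 1_f$ describe $f$ flavors, with $H_1$, $\mu$ and $\eta$ fixed. Let $D_1$ be the diffusion matrix for $f=1$.

The first loop sum that is incomplete in $J^{(n)}$ is $T_{l_0}$ with $l_0=\lfloor n/2\rfloor+1$. Let $c_n$ be the first-order mass of its retained part for $f=1$. In particular, $c_2$ is the integral (9).

**Theorem 2.** *If $n\ge2$ and $c_n\notin(-\infty,0]$, then for large $f$ the localization length of $J^{(n)}$ is*

$$
\xi=\frac{\sqrt{\bar D_1}}{{\rm Re}\sqrt{c_n}}\;f^{\lfloor n/2\rfloor/2}\,\big[1+O(f^{-1/6})\big].
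\tag{17}
$$

*Proof.* After rescaling both fields by $f^{-1/2}$, the quadratic form is that of one flavor and $T_l$ carries a factor $f^{1-l}$. The loop sums with $2\le l<l_0$ are complete. By (5) they form a gradient interaction with $|V_g|\lesssim1/f$. The remaining loops form $V_b$, with $|V_b|\lesssim f^{1-l_0}$ and $m^2=c_nf^{1-l_0}+O(f^{-l_0})$. The Proposition applies with $\delta=f^{-1/10}$. ∎

We now return to the complete IM (1), for a general $H$ as in Sect. II.

**Theorem 3.** *There is an $N_0=N_0(d,R_0,E,v_0,\eta)$ with the following property. For $N\ge N_0$, all $M>2R_0$, $|\mu|\le E$ and $0<\epsilon\le1$, we have $\mathcal N\ne0$ and, for every lattice momentum $k$,*

$$
|\hat K(k)\hat L(k)-1|\lesssim 1/N .
\tag{18}
$$

*The limit $M\to\infty$ exists. As $(k,\epsilon)\to0$ it satisfies*

$$
\hat K(k)^{-1}=\Gamma_*\epsilon+k\cdot D_*k+o(\epsilon+|k|^2),
\tag{19}
$$

*where $\Gamma_*$ and $D_*$ differ from $\Gamma$ and $D$ by possibly complex relative corrections $O(1/N)$.*

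*Proof.* We rescale the fields by $N^{-1/2}$, put $A=L/N$, and introduce a loop-counting parameter $\tau$:

$$
V_\tau=\sum_{l\ge2}\tau^{l-1}N^{-l}T_l .
$$

The IM corresponds to $\tau=1$. We use (5) for $T_l(u)$ and (4) for $T_l(h)-T_l(u)$. Then $V_\tau$ is a polynomial in $\chi^0=\sqrt\epsilon\,\varphi$, $\chi^j=\nabla_j\varphi$ and their primed partners. By (6), its part with $l$ pairs has size at most $C^l(|\tau|/N)^{l-1}$. By (3), the covariance of the $\chi$ fields has operator norm $O(1)$, uniformly in $M$ and $\epsilon$.

We apply the lemma of App. C with $r_p=c\,e^{-a|x-y|}$ for a pair $p$ of legs at $x$ and $y$. For small $c$, the norm condition of the lemma follows from Schur's test. A monomial with $l$ pairs has at most $l$ translates containing a given pair. The left-hand side of (C1) is therefore at most $\sum_{l\ge2}lC^l(|\tau|/N)^{l-1}$. Thus the normalization is non-zero for $|\tau|\le cN$.

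Next we replace $\hat A(k)$ by $\hat A(k)+\zeta$ at a single momentum $k$, with $|\zeta|\le|\hat A(k)|/2$. The bound on the covariance at most doubles, so the same conclusion holds with a smaller $c$. The added term is a single Grassmann bilinear, so it multiplies the normalization by exactly $1+\zeta\hat K_\tau(k)$. This factor has no zero in the disc, which implies

$$
|\hat K_\tau(k)\hat A(k)|<2\qquad\text{for }|\tau|\le cN.
$$

The function $\hat K_\tau\hat A$ is analytic in $\tau$ and equals $1$ at $\tau=0$. Schwarz's lemma gives (18).

It also follows that $\hat K_\tau^{-1}-\hat A=\sum_{j\ge1}\tau^j\sigma_j$, with

$$
|\sigma_j(k)|\le(C/N)^j\,|\hat A(k)| .
\tag{20}
$$

Each $\sigma_j$ is a finite sum of one-particle irreducible graphs. For fixed $\epsilon>0$ it has a limit as $M\to\infty$, and (20) gives the convergence of $\hat K$.

It remains to take $(k,\epsilon)\to0$ in the graphs with amputated $\chi$ legs. The vertex functions are bounded and continuous in the momenta and in $\epsilon\ge0$. The lines are uniformly bounded and converge as $\epsilon\to0$ at every non-zero momentum. Lines with an end of type $0$ tend to zero.

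In an irreducible graph, the momentum of every line depends on a loop momentum. Dominated convergence therefore shows that each graph has a limit. Legs of type $0$ occur in pairs at a vertex. A graph with exactly one external leg of this type thus contains a line of this type, and its limit vanishes. Hence

$$
\sigma_j=\Gamma_j\epsilon+k\cdot D_jk+o(\epsilon+|k|^2).
$$

The bound (20) controls $\Gamma_j$ and $D_j$ and allows summation over $j$. This proves (19). ∎

Theorem 3 excludes any bound $|K_{0x}|\le C\epsilon^{-1}e^{-|x|/\xi}$ with $C$ and $\xi$ independent of $\epsilon$. Such a bound would make $\epsilon\hat K(k)$ equicontinuous in $k$. However, as $\epsilon\to0$ this function tends to $1/\Gamma_*\ne0$ at $k=0$ and to zero at every other $k$.

## IV. Discussion and conclusion

Theorem 1 turns the estimate of Ref. [1] into a two-sided asymptotic formula. The exponent $1/2$ is confirmed, but the prefactor $\sqrt{2/|b|}$ depends on the model and need not be of order one. For Dirac fermions at strong scattering it cancels the leading dependence of $D$ on the hopping strength, as seen in (11).

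The origin of the localization length is visible in (5). At $\epsilon=0$ each complete loop sum is invariant under a constant shift of either Grassmann field, and so has no mass term. Counting hopping matrices splits a loop sum into parts that are not separately invariant. The dimer mass (9) is cancelled exactly by the terms of $T_2$ with three and four hopping matrices.

For many flavors of Dirac fermions and small $\mu\neq0$, the nonlinear sigma model accordingly has $\xi\propto\sqrt f$, while the complete IM is diffusive. This answers the open question of Ref. [1] for large $N$.

The results have the following limits. Theorem 1 does not cover $b=0$, and we have verified the condition on $c_n$ in Theorem 2 only for $n=2$. Theorem 3 requires large $N$, so it does not cover a single two-band Dirac model. All statements concern the IM and its truncations. The reduction of the original random Hamiltonian to the IM is a separate approximation, which we have not justified.

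## Appendix A: Gradient form of the invariant measure

Let $\Phi_s=u_s\varphi u_s^\dagger$. From $\partial_su_s=iF_su_s$ we get $\partial_s\Phi_s=i[F_s,\Phi_s]$. Moving an odd matrix around a trace gives a minus sign. Using $\Phi_s^2=\varphi'^2=0$, we obtain

$$
\partial_s{\rm Tr}(\Phi_s\varphi')^l
=il\,{\rm Tr}\,F_s\big[(\Phi_s\varphi')^l+(\varphi'\Phi_s)^l\big]
=il\,{\rm Tr}\,F_s\Omega_s^l ,
$$

where $\Omega_s=\Phi_s\varphi'+\varphi'\Phi_s$. Since $\Phi_0=\varphi$, integration over $s$ gives the first formula of (5) for $l\ge2$. For $l=1$ its right-hand side equals $Q_L$.

Moreover, $(\Omega_s)_{xy}=(\Phi_s)_{xy}(\varphi'_y-\varphi'_x)$. For $x\ne y$, unitarity allows us to replace $\varphi_r$ by $\varphi_r-\varphi_x$ in $(\Phi_s)_{xy}$. This gives the second formula of (5).

By the Combes–Thomas estimate [13], the resolvent of a bounded finite-range matrix decays exponentially when the spectral parameter is at a fixed distance from the spectrum. The blocks of $h$, $u_s$, $F_s$, $(h-u)/\epsilon$ and $\partial_\mu u$ therefore decay exponentially in operator norm, uniformly in $N$ and $M$. A trace of blocks is at most $N$ times the product of their norms.

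Expanding differences along paths produces only polynomial factors in the step lengths. Both diam and $\sum_i|x_i-y_i|$ are bounded by a constant times the sum of $l$ and the total length of the loop. For small $a$ every step is summable, which proves (6).

At $\epsilon=0$, $Q_L$ is a gradient form, so $\hat L$ has no constant or linear term. Its quadratic term is real because $L$ is real. This gives the expansion in (3).

For the lower bound, let $R=(H+\mu+i\epsilon+i\eta)^{-1}$ and let $g$ be multiplication by $e^{ik\cdot x}$. Then

$$
|\Lambda|\,{\rm Re}\,\hat L(k)={\rm Tr}(1-hh^\dagger)+\tfrac12\|[h,g]\|_{HS}^2,
$$

with $1-hh^\dagger=4\epsilon\eta RR^\dagger$ and $[h,g]=2i\eta R[H,g]R$. The bound follows because $R^{-1}$ is bounded and $\|[H,g]\|_{HS}^2\gtrsim|\Lambda|N|k|^2$.

## Appendix B: Covariance and tree estimates

**The denominator.** For $C|m|\le s\le1$ and $|\theta|_D\le(1-s){\rm Re}\,m$,

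$$
|\hat A(k+i\theta)+m^2|\gtrsim s\,(|k|^2+|m|^2).
\tag{B1}
$$

If $|k|$ exceeds a large multiple of $|m|$, this follows from ${\rm Re}\,\hat A(k)\gtrsim|k|^2$.

Otherwise, choose coordinates with $D=1$ and $\theta$ along the first axis. Up to $O(|m|^3)$, the denominator is

$$
(k_1+i|\theta|+im_\perp)(k_1+i|\theta|-im_\perp),\qquad m_\perp=\sqrt{m^2+k_\perp^2}.
$$

Since ${\rm Re}\,m_\perp\ge{\rm Re}\,m$, the imaginary parts of the two factors have modulus at least ${\rm Re}\,m$ and $s\,{\rm Re}\,m$, respectively. This proves (B1).

**The covariances.** The weight $e^{z_0\rho(x)}$ is bounded by a fixed finite sum of exponentials $e^{\theta\cdot x}$ with $|\theta|_D=\frac34{\rm Re}\,m$. It suffices to estimate the symbols on these shifted contours.

Put $\kappa=\delta^4$ and consider an entry with $q=0,1,2$ undifferentiated legs. By (B1), the derivatives of order $j$ of its symbol are bounded by $C_j(|k|+|m|)^{-q-j}$ for $\mathcal G$. They are bounded by $C_j(|k|+\kappa)^{-q-j}$ for $\mathcal G_1$.

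Decompose the symbol smoothly into $O(\lambda)$ dyadic shells. A shell of scale $r$ has a kernel bounded by $Cr^{d-q}(1+r|x|)^{-d-1}$, and hence $\ell^1$ norm $O(r^{-q})$.

For $q=0$, the symbol of $\mathcal G_2$ is bounded by $C\kappa^2/(|k|^2+\kappa^2)$. We obtain the $\ell^2$ norms from Parseval's identity, using $|k|\ge|k_1|$. Altogether,

$$
\begin{aligned}
&\|\mathcal G_1\|_{\ell^1}\lesssim\lambda\kappa^{-q},\qquad \|\mathcal G_2\|_{\ell^1}\lesssim\lambda|m|^{-q},\\
&\|\mathcal G_1\|_{\ell^2}\lesssim1,\qquad \|\mathcal G_2\|_{\ell^2}\lesssim\kappa^{1/2}\qquad(q=0),\\
&\|\mathcal G_1\|_{\ell^2}+\|\mathcal G_2\|_{\ell^2}\lesssim|m|^{1/2-q}\qquad(q=1,2).
\end{aligned}
\tag{B2}
$$

Dividing by the weights and using $|m|\lesssim\delta^5$ gives (12) and the statements following it.

**The tree estimate.** We use the following bound [7,8]. Suppose a Grassmann covariance has entries $\langle f_i,g_j\rangle$ with $\|f_i\|,\|g_j\|\le1$. Then the connected expectation of $j$ even monomials is bounded by $\sum_{\mathcal T}\prod_{\text{lines of }\mathcal T}|\text{covariance}|$. The sum runs over all sets $\mathcal T$ of $j-1$ contractions that connect the monomials into a tree.

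Let the normalized covariance have rows of $\ell^2$ norm at most $1$, and let each of its entries have $\ell^1$ norm at most $\alpha$. Its rows and the unit vectors then provide the required $f_i$ and $g_j$. Let $\mathcal W=\log\mathbb E\,e^{V(\psi+\cdot)}$ for an even, translation-invariant $V$.

There are $(j-2)!/\prod_i(d_i-1)!$ labelled trees with degrees $d_i$. At a vertex with $p$ legs, the tree legs can be chosen in $p!/(p-d_i)!$ ways. Each remaining leg is either external or integrated. Summation over positions gives $\alpha^{j-1}$, and

$$
\sum_{d_i\ge1}\frac{p!\;2^{p-d_i}}{(p-d_i)!\,(d_i-1)!}=p\,3^{p-1}\le4^p .
$$

The term of order $j\ge2$ in $\mathcal W$ thus has $w$ norm at most $\alpha^{j-1}\|V\|_{4w}^j/[j(j-1)]$. If $\alpha\|V\|_{4w}\le\frac12$, the series converges, the normalization is non-zero, and

$$
\|\mathcal W-\mathbb E\,V(\psi+\cdot)\|_w\le\alpha\|V\|_{4w}^2,\qquad
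\|\mathbb E\,V(\psi+\cdot)\|_w\le\|V\|_{2w}.
\tag{B3}
$$

## Appendix C: Absence of zeros

**Lemma.** *Let $\chi_i,\chi'_j$ be finitely many Gaussian Grassmann variables with covariance $\mathcal G$. For a pair $p=(i,j)$ put $\chi_p=\chi_i\chi'_j$. Let $r_p>0$ be the entries of a matrix of operator norm less than $1/\|\mathcal G\|$. Let $V=\sum_Sg_S\prod_{p\in S}\chi_p$, where $S$ runs over non-empty sets of pairs. If*

$$
\sum_{S\ni p}|g_S|\prod_{p'\in S}\frac2{r_{p'}}\le1\qquad\text{for every }p,
\tag{C1}
$$

*then $\mathbb E\,e^V\ne0$.*

*Proof.* With $Z=(z_p)$, the polynomial

$$
P(z)=\mathbb E\prod_p(1+z_p\chi_p)=\det(1+\mathcal GZ^T)
$$

is non-zero for $|z_p|\le r_p$, since then $\|\mathcal GZ^T\|<1$.

For a set $I$ of pairs, let $Y_I(y)$ be the sum of $\prod_Sg_Sy^S$ over all families of disjoint subsets $S\subset I$, where $y^S=\prod_{p\in S}y_p$. For $p\in I$,

$$
Y_I=Y_{I\setminus p}+\sum_{p\in S\subset I}g_S\,y^S\,Y_{I\setminus S}.
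$$

Let $|y_p|\le1/r_p$ for all $p$. We claim that $|Y_I|\ge\frac12|Y_{I\setminus p}|>0$. By induction on $|I|$ we have $|Y_{I\setminus S}|\le2^{|S|-1}|Y_{I\setminus p}|$. Then (C1) bounds the last sum by $\frac12|Y_{I\setminus p}|$, which proves the claim. In particular the full polynomial $Y$ is non-zero in this polydisc.

Because $\chi_p^2=0$, we have $\mathbb E\,e^V=\sum_SP_SY_S$, where $P_S$ and $Y_S$ now denote the coefficients of $z^S$ and $y^S$. This sum is obtained from $P(z)Y(y)$ by performing, for one pair after another, the Asano contraction

$$
a_0+a_1z_p+a_2y_p+a_3z_py_p\ \longmapsto\ a_0+a_3 .
$$

Fix the other variables in their discs and put $z_p=r_p\zeta$, $y_p=\zeta/r_p$. The left-hand side becomes a polynomial in $\zeta$ of degree at most two without zeros in $|\zeta|\le1$. Hence $|a_3|<|a_0|$, and $a_0+a_3\ne0$. Every contraction preserves the absence of zeros, so $\mathbb E\,e^V\ne0$. ∎
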